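\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Om}{\Omega_3^{spin}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title{A Short Proof of the Brumfiel--Morgan Theorem on $3$-Dimensional Spin Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background and Statement of the Theorems}

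In answer to a question of Kapustin, which arose from the study of fermionic phases of matter \cite{GK}, Brumfiel and Morgan \cite{BM} described the characters of $\Om(X)$ by triples of cochains on $X$. Their description includes a formula for the product of two triples and a formula for the value of a triple on a Spin manifold. The purpose of this paper is to give a short proof of their result, for all spaces and with the same formulas.

Chains and cochains are singular. A factor $\half$ or $\frac14$ in front of a $\Z/2$ or integral cochain denotes the coefficient map to $\RZ$ sending $1$ to that fraction. If $a,b,c$ are $\Z/2$ cocycles of degree one, then $A,B,C$ denote their integral lifts with values in $\{0,1\}$. Put
$$\kappa(a,b)=\half\,a(a\cup_1b)b+\tfrac14AB^2.$$
For a space $X$, give the compact spaces
\begin{align*}
\bC(X)&=\bigl(C^3(X;\RZ)/dC^2(X;\RZ)\bigr)\times Z^2(X;\Z/2)\times Z^1(X;\Z/2),\\
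\bC'(X)&=C^1(X;\Z/2)\times C^0(X;\Z/2)
\end{align*}
the products
\begin{gather*}
(w,p,a)(v,q,b)=(u,\ p+q+ab,\ a+b),\\
\text{where}\quad u=w+v+\half\bigl[p\cup_1q+(p+q)\cup_1(ab)\bigr]+\kappa(a,b),\\[3pt]
(t,x)(s,y)=(t+s+x\,dy,\ x+y).
\end{gather*}
Define $\bC'(X)\xrightarrow{\bD'}\bC(X)\xrightarrow{\bD}C^4(X;\RZ)$ by
$$\bD'(t,x)=(\half\,t\,dt,\ dt,\ dx),\qquad \bD(w,p,a)=dw+\half p^2.$$

Here are the results to be proved. They are Theorems 1.1 and 1.2 of \cite{BM}, together with the formula for the pairing given in Theorem 6.1 there.

\begin{thm}\label{thm1}
With these products $\bC(X)$ and $\bC'(X)$ are compact groups, and $\bD$ and $\bD'$ are continuous homomorphisms with $\bD\circ\bD'=0$. The subgroup $\Img\bD'$ is normal in $\bC(X)$ and contains all commutators. The quotient
$$G(X)=\Ker\bD/\Img\bD'$$
is a homotopy functor with values in compact abelian groups.
\end{thm}

\begin{thm}\label{thm2}
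There is a natural continuous bilinear pairing
$$G(X)\times\Om(X)\to\RZ$$
that identifies each of the two topological groups with the Pontrjagin dual of the other.

Explicitly, let $(w,p,a)\in\Ker\bD$, and let $f\colon M\to X$ be a map from a closed Spin $3$-manifold. Choose an ordered triangulation of $M$, an ordered simplicial map $\varphi\colon M\to S^2$, and a cochain $t$ with $f^*p+dt=\varphi^*u$, where $u$ vanishes on degenerate simplices and represents the generator of $H^2(S^2;\Z/2)$. Then the value of $(w,p,a)$ on $(M,f)$ is
\begin{equation}\label{formula}
\Arf(M,f^*a)+\half[Spin(Z)]+\int_M\Bigl(f^*w+\half\bigl(f^*p\cup_1dt+t\,dt\bigr)\Bigr).
\end{equation}
\end{thm}

In (\ref{formula}), $Z$ is the framed preimage of a generic point under $\varphi$, and $[Spin(Z)]$ is its class in $\Omega_1^{spin}=\Z/2$. The Arf invariant is recalled in \S\ref{secArf}.

\subsection{Remarks on Cochains and Topologies}\label{secCochains}

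Three cochain identities suffice for the whole paper. For $\Z/2$ cocycles $x,y$ of any degrees and $a$ of degree one,
\begin{equation}\label{identities}
d(x\cup_1y)=xy+yx,\qquad a\cup_1a=a,\qquad dA=2A^2.
\end{equation}
The first two are standard. The third restates the relation $A(02)=A(01)+A(12)-2A(01)A(12)$ on a $2$-simplex, and it shows that $A^2$ is a cocycle representing the integral Bockstein of $[a]$. Also, a cochain on a subspace always extends to the whole space. Consequently a cocycle on a subspace extends to a cocycle in any cohomology class that extends its own.

Cochain groups with coefficients in $\Z/2$ or $\RZ$ carry the product topology, which is compact Hausdorff. In each of our cochain operations the value on a simplex depends continuously on finitely many values of the inputs. So these operations are continuous, and cocycles and coboundaries form closed subgroups. Bordism groups are discrete, and their duals have the topology of pointwise convergence.

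\subsection{Comparison with Earlier Approaches}

The proof in \cite{BM} has two hard parts. One is the group theory of Theorem~\ref{thm1}. Associativity, the commutator formula and the multiplicativity of $\bD'$ are each proved there by analyzing a natural cochain operation \cite[\S3]{BM}. The other is the additivity of the pairing. It comes down to a sign, which is found by listing simplices and cocycles in a large triangulation of $\R P^3$ \cite[\S10]{BM} and comparing the outcome with a signature formula for the Arf invariant.

We make two changes. First, we evaluate \emph{all} triples, not only those in $\Ker\bD$, on Spin manifolds with a chosen fundamental cycle, and we do so before knowing that the triples form a group. A triple is determined by $p$, $a$ and its values. Hence Theorem~\ref{thm1} can be read off from the properties of the evaluation, and no associator or commutator is ever examined. Second, we obtain the sign from one application of Stokes' formula to the Thom class of the tangent bundle of $S^2$; see (\ref{thom}). This requires neither a triangulation nor a particular cocycle.

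Several ingredients are not new. The function $Q$ of \S\ref{secQ} is Kapustin's; see \cite{GK}, \cite[\S6]{BM} and \cite[\S2.2]{BMpin}. The ideas of testing additivity on $\R P^\infty\times\R P^\infty$ and $\R P^3$, of comparing filtrations, and of using $\CP^2$ to identify the middle layer all come from \cite{BM}. Equation (\ref{thom}) is a cochain version of the classical relation between the intersection form of a $4$-manifold and the linking form of its boundary, for which see for example \cite{DM}. We assume no result of \cite{BM}. Apart from textbook topology, we quote only the groups $\Omega_j^{spin}$ for $j\le3$, one differential in the Atiyah--Hirzebruch spectral sequence, and the fact that the Arf invariant is a well-defined bordism invariant.

The group $G(X)$ has since been approached from other directions. The product formula is recovered by physical arguments in \cite{BCHM}, and for finite groups from super fusion categories in \cite{KaTa}, where the comparison with bordism is made by quoting \cite{BM}. A closely related truncation of the Anderson dual of the sphere is identified through its $k$-invariants in \cite{BLM}. The Postnikov tower treatment of dimension four in \cite{BM4} takes dimension three as known. To our knowledge none of these works gives another proof of Theorem~\ref{thm2} with its explicit pairing.

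\section{The Spectral Sequence and the Filtration}\label{secSS}

The groups $\Omega_j^{spin}$ are $\Z,\Z/2,\Z/2,0$ for $j=0,1,2,3$. In the Atiyah--Hirzebruch spectral sequence $H_i(X;\Omega_j^{spin})\Rightarrow\Omega^{spin}_{i+j}(X)$, the differential
$$d_2\colon H_i(X;\Z)\to H_{i-2}(X;\Z/2)$$
is reduction mod $2$ followed by the dual of $Sq^2$ \cite[\S2]{Te}. For $i=3$ it vanishes, since $Sq^2$ is zero on $H^1$. Every other differential leaving total degree $3$ lands in the column $i=0$, and vanishes because a point is a retract of its path component.

We therefore have a natural filtration $0\subset F_1\subset F_2\subset\Om(X)$, with natural maps
\begin{equation}\label{layers}
\begin{gathered}
e_1\colon H_1(X;\Z/2)\twoheadrightarrow F_1,\qquad
e_2\colon H_2(X;\Z/2)\twoheadrightarrow F_2/F_1,\\
\Om(X)/F_2\xrightarrow{\ \cong\ }H_3(X;\Z),\qquad [M,f]\mapsto f_*[M].
\end{gathered}
\end{equation}
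The kernel of $e_2$ is $d_2H_4(X;\Z)$. Since $H^n(X;\RZ)=\Hom(H_n(X;\Z),\RZ)$, we get, for $p\in Z^2(X;\Z/2)$,
\begin{equation}\label{SH}
[p]\text{ vanishes on }\Ker e_2\iff\half p^2\text{ is an $\RZ$ coboundary}.
\end{equation}

\begin{lem}\label{generate}
Let $K=\R P^\infty$. The group $\Om(K)$ has order at most $8$. The group $\Om(K\times K)$ is generated by the images of $\Om(K)$ under the two axis inclusions and the diagonal.
\end{lem}

\begin{proof}
For $K$, each of the three homology groups in (\ref{layers}) is $\Z/2$. For the second statement it is enough to show that $K\sqcup K\sqcup K\to K\times K$ is onto on those three homology groups. Write $H^*(K\times K;\Z/2)=\Z/2[\alpha,\beta]$. A non-zero form of degree $1$ or $2$ in $\alpha,\beta$ is non-zero at one of the points $(1,0),(0,1),(1,1)$. This gives injectivity on $H^1$ and $H^2$ with $\Z/2$ coefficients, hence surjectivity on $H_1$ and $H_2$. By the K\"unneth formula $H_3(K\times K;\Z)\cong(\Z/2)^3$. The three images of $[\R P^3]$ form a basis, because $(\alpha^3,\beta^3,\alpha^2\beta)$ takes on them the independent values $(1,0,0)$, $(0,1,0)$, $(1,1,1)$.
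\end{proof}

\section{Evaluating Triples on Spin Manifolds}

A \emph{marked manifold} is a closed Spin $3$-manifold $M$ together with an integral singular cycle $z$ representing $[M]$. A \emph{filling} of it is a compact Spin $4$-manifold $W$ with $\partial W=M$, together with a chain $\zeta$ representing $[W,M]$ such that $\partial\zeta=z$. Such a $\zeta$ exists for any $W$: correct an arbitrary representative by a chain in $M$. We write $\int_M$ and $\int_W$ for evaluation on $z$ and $\zeta$, so that Stokes' formula $\int_Wdy=\int_My$ holds.

\subsection{The Function $Q$}\label{secQ}

\begin{lem}\label{Q}
For each marked manifold $M$ there is a unique function $Q\colon Z^2(M;\Z/2)\to\half\Z/\Z$ such that
$$Q(P|_M)=\half\int_WP^2$$
for every filling $W$ and every $P\in Z^2(W;\Z/2)$. It is continuous, and
\begin{equation}\label{quad}
Q(p+q)=Q(p)+Q(q)+\half\int_Mp\cup_1q,\qquad Q(dt)=\half\int_Mt\,dt.
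\end{equation}
\end{lem}

\begin{proof}
Since $\Omega_3^{spin}=0$ there is a filling, and by Spin surgery on circles there is one, $W_0$, with $H_1(W_0;\Z/2)=0$. By duality $H^3(W_0,M;\Z/2)=0$, so every $2$-cocycle on $M$ extends to a cocycle on $W_0$.

Suppose $(W,\zeta,P)$ and $(W',\zeta',P')$ extend the same cocycle. Form the closed Spin manifold $V=W\cup_M-W'$. The singular simplices lying in $W$ or in $W'$ compute the homology and the cohomology ring of $V$. On them $P$ and $P'$ define a single cocycle, and $\zeta-\zeta'$ is a fundamental cycle. The Wu class $v_2(V)$ is zero, so this cocycle has square zero in cohomology. Hence $\int_WP^2=\int_{W'}(P')^2$, and $Q$ is well defined.

To get (\ref{quad}), extend $p,q,t$ to $P,P',T$ on $W_0$ and integrate the identities $(P+P')^2=P^2+(P')^2+d(P\cup_1P')$ and $(dT)^2=d(T\,dT)$. Finally, restriction $Z^2(W_0;\Z/2)\to Z^2(M;\Z/2)$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Its composite with $Q$ is continuous, so $Q$ is continuous.
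\end{proof}

\subsection{The Arf Invariant}\label{secArf}

Let $M$ be a closed Spin $3$-manifold, let $a\in Z^1(M;\Z/2)$, and let $\Sigma\subset M$ be a closed surface dual to $[a]$. Given an embedded circle $\gamma\subset\Sigma$, frame its normal bundle in $M$ so that $\gamma$ acquires the bounding Spin structure. Let $h(\gamma)\in\Z/4$ count the right-handed half twists, relative to this framing, of a band around $\gamma$ in $\Sigma$. These numbers are the values of a function $h\colon H_1(\Sigma;\Z/2)\to\Z/4$ with $h(x+y)=h(x)+h(y)+2\,x\cdot y$, and $\Arf(M,a)\in\frac18\Z/\Z$ is defined by
$$\exp\bigl(2\pi i\Arf(M,a)\bigr)=|H_1(\Sigma;\Z/2)|^{-1/2}\sum_x i^{h(x)}.$$
This is Brown's invariant of the $Pin^-$ surface $\Sigma$, with the sign convention of \cite{BM}. We use the following classical fact \cite{Br,KT}: $\Arf(M,a)$ depends only on $M$ and $[a]$, is additive under disjoint union, and vanishes if $M$ bounds a compact Spin manifold over which $[a]$ extends. In other words, it is a character of $\Om(\R P^\infty)$.

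If $[a]=0$, we may take $\Sigma$ empty, and $\Arf(M,a)=0$. If $M=S^1\times T^2$, where $T^2$ has its Lie group Spin structure, and $a$ is dual to $T^2$, then $h=2$ on all three non-zero classes, and $\Arf(M,a)=\half$.

\subsection{The Definition of $\rho$}

\begin{defn}
For \emph{any} $g=(w,p,a)\in\bC(X)$, any marked manifold $M$, and any map $f\colon M\to X$, set
$$\rho_g(M,f)=\int_Mf^*w+Q(f^*p)+\Arf(M,f^*a)\ \in\RZ.$$
\end{defn}

This expression is natural in $X$ and additive under disjoint union. It is continuous in $g$, by Lemma~\ref{Q} and because the last term factors through the finite discrete group $H^1(M;\Z/2)$. If $f$ extends to a map $F$ on a filling $W$, the last term vanishes and Stokes' formula gives
\begin{equation}\label{stokes}
\rho_g(M,f)=\int_WF^*\bigl(dw+\half p^2\bigr)=\int_WF^*\bD g.
\end{equation}
In particular, regard $\Delta^4$ as a $4$-ball, with $\zeta$ the identity simplex. Then for every singular $4$-simplex $\sigma$ of $X$,
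\begin{equation}\label{simplex}
(\bD g)(\sigma)=\rho_g(\partial\Delta^4,\sigma|_{\partial\Delta^4}).
\end{equation}

If $\bD g=0$, then by (\ref{stokes}) the additive function $\rho_g$ vanishes on all boundaries, however they are marked. So in this case \emph{$\rho_g$ is independent of markings and is a character of $\Om(X)$.}

\begin{lem}\label{detect}
A triple $g=(w,p,a)\in\bC(X)$ is determined by $p$, $a$ and the function $\rho_g$.
\end{lem}

\begin{proof}
If $(w',p,a)$ gives the same function, then $\int_Mf^*(w-w')=0$ for all $(M,f)$. Taking $M=\partial\Delta^4$ shows that $w-w'$ is a cocycle. By (\ref{layers}) it vanishes on $H_3(X;\Z)$, so it is a coboundary.
\end{proof}

\subsection{An Example}\label{secExample}

Let $W$ be the disk bundle of Euler number $+2$ over $S^2$, with its unique Spin structure, and let $L=\partial W\cong\R P^3$. Mark $L$ arbitrarily, and let $c$ be any cocycle representing the generator of $H^1(L;\Z/2)$.

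\begin{claim}\label{eighth}
$\Arf(L,c)=\frac18$.
\end{claim}

\begin{proof}
Take a M\"obius band in $S^3$ with unknotted core $\gamma$ and one right-handed half twist. Its boundary is an unknot having linking number $+1$ with $\gamma$. A parallel copy of the boundary inside the band is homologous there to $2\gamma$, so the band gives its boundary the framing $+2$. Attaching a $2$-handle to $D^4$ along this framed unknot produces $W$, and in $L$ the band is capped off to a projective plane $\Sigma$. Being one-sided, $\Sigma$ is dual to $[c]$. Near $\gamma$ the Spin structure is that of $S^3$, for which the zero framing of an unknot induces the bounding structure. So $h(\gamma)=1$, and $(1+i)/\sqrt2=\exp(2\pi i/8)$.
\end{proof}

\begin{claim}\label{quarter}
$Q(c^2)+\int_L\kappa(c,c)=\frac14$.
\end{claim}

\begin{proof}
Let $x$ generate $H^2(W;\Z)$ and let $\tau\in H^2(W,L;\Z)\cong\Z$ be the Thom class, with signs chosen so that $\langle\tau x,[W,L]\rangle=1$. Since the Euler number is $+2$, the image of $\tau$ in $H^2(W;\Z)$ is $2x$, and $x$ restricts to the generator of $H^2(L;\Z)=\Z/2$. That generator is the Bockstein of $[c]$. Hence $C^2$ extends to an integral cocycle $P$ on $W$ representing $x$.

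Extend $C$ to an integral cochain $\widetilde C$ on $W$. As $dC=2C^2$, the cocycle $2P-d\widetilde C$ vanishes on $L$. Its relative class maps to $2x$, so it is $\tau$. Therefore
\begin{equation}\label{thom}
1=\int_W(2P-d\widetilde C)\,P=2\int_WP^2-\int_LC^3 .
\end{equation}
Divide by $4$ and reduce modulo $\Z$ to get $\frac14=Q(c^2)-\frac14\int_LC^3$. This is the claim, since $\kappa(c,c)=\half c^3+\frac14C^3=-\frac14C^3$ by (\ref{identities}).
\end{proof}

\section{Proof of Additivity}

\begin{prop}\label{additive}
For all $g,g'\in\bC(X)$ we have $\rho_{gg'}=\rho_g+\rho_{g'}$.
\end{prop}

\begin{proof}
Let $g=(w,p,a)$ and $g'=(v,q,b)$. On a marked manifold over $X$, with $f^*$ omitted, (\ref{quad}) gives
$$Q(p+q+ab)=Q(p)+Q(q)+Q(ab)+\half\int_M\bigl[p\cup_1q+(p+q)\cup_1(ab)\bigr].$$
The last term cancels the same term of order two in the product formula. Thus $w,v,p,q$ drop out of the difference $\rho_g+\rho_{g'}-\rho_{gg'}$, which equals
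$$\delta(a,b):=\rho_{(0,0,a)}+\rho_{(0,0,b)}-\rho_{(\kappa(a,b),\,ab,\,a+b)}.$$
By (\ref{identities}),
$$d\kappa(a,b)=\half\,a(ab+ba)b+\half\,a^2b^2=\half(ab)^2.$$
So all three triples lie in $\Ker\bD$, and $\delta(a,b)$ is a character of $\Om(X)$, natural in $X$. It depends only on $[a]$ and $[b]$. Indeed, two cohomologous cocycles are the restrictions of one cocycle on $X\times I$ to the two ends, and the two end inclusions agree on bordism.

The classes $f^*[a],f^*[b]$ on a manifold $M$ are induced by a map $M\to K\times K$, where $K=\R P^\infty$. So it suffices to show that $\delta$ vanishes for $K\times K$ and its two universal classes. By Lemma~\ref{generate} and Claim~\ref{eighth}, the pair $(L,c)$ generates $\Om(K)$. By Lemma~\ref{generate} again, we need only evaluate $\delta(c,0)$, $\delta(0,c)$ and $\delta(c,c)$ on the identity map of $L$. The first two are zero by definition. By Claims~\ref{eighth} and~\ref{quarter}, the third is
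\[
2\Arf(L,c)-Q(c^2)-\int_L\kappa(c,c)=\tfrac28-\tfrac14=0.\qedhere
\]
\end{proof}

\section{The Kernel and Image of $\rho$}

This section makes no use of the product of triples.

\subsection{Values on the Filtration}

\begin{claim}\label{lowdim}
If $H_3(X;\Z)=0$ and $g=(w,p,a)\in\Ker\bD$, then $\rho_g$ depends only on $[p]$ and $[a]$.
\end{claim}

\begin{proof}
Suppose $g'=(w',p+dt,a+dx)$ also lies in $\Ker\bD$. By (\ref{quad}), $\rho_{g'}-\rho_g$ is integration of $v=w'-w+\half(t\,dt+p\cup_1dt)$. It vanishes on boundaries of $4$-simplices by (\ref{simplex}), so $v$ is a cocycle, and hence a coboundary.
\end{proof}

\begin{lem}\label{leading}
Let $g=(w,p,a)\in\Ker\bD$.
\begin{enumerate}
\item For $y\in H_1(X;\Z/2)$ we have $\rho_g(e_1y)=\half\langle a,y\rangle$.
\item If $a=0$, so that $\rho_g$ vanishes on $F_1$, then for $y\in H_2(X;\Z/2)$ we have $\rho_g(e_2y)=\half\langle p,y\rangle$.
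\end{enumerate}
\end{lem}

\begin{proof}
(1) Loops generate $H_1$, so by naturality we may take $X=S^1$ and $y=[S^1]$. Then $e_1y$ generates $\Om(S^1)$, a group of order at most $2$. By Claim~\ref{lowdim} we may take $g=(0,0,a)$. If $[a]=0$ then $\rho_g=0$. Otherwise $\rho_g\ne0$, since it is $\half$ on the projection $S^1\times T^2\to S^1$ by \S\ref{secArf}.

(2) Closed connected surfaces generate $H_2(X;\Z/2)$, so we may take $X$ to be such a surface and $y=[X]$. A collapse map $X\to S^2$ is an isomorphism on $H^2(-;\Z/2)$, and every $2$-cocycle on $S^2$ occurs in a triple in $\Ker\bD$ because $H^4(S^2;\RZ)=0$. By Claim~\ref{lowdim} we may thus assume that $g$ is pulled back from $S^2$, and then that $X=S^2$. Now $e_2y$ generates $\Om(S^2)$, a group of order at most $2$. If $[p]=0$ then $\rho_g=0$ by Claim~\ref{lowdim}.

If $[p]\ne0$, we show that $\rho_g$ is non-zero on the Hopf map $\eta\colon S^3\to S^2$. Extend $p$ to a cocycle $P$ on $\CP^2=S^2\cup_\eta D^4$, and let $\Phi\colon D^4\to\CP^2$ be the characteristic map. Let $(D^4,\zeta)$ fill $(S^3,z)$, and write $\eta_*z=\partial\xi$ for a $4$-chain $\xi$ in $S^2$. The cycle $\Phi_*\zeta-\xi$ generates $H_4(\CP^2;\Z)$. Since $dw=-\half p^2$,
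\[
\rho_g(S^3,\eta)=\langle dw,\xi\rangle+\half\langle P^2,\Phi_*\zeta\rangle=\half\langle P^2,\Phi_*\zeta-\xi\rangle=\half.\qedhere
\]
\end{proof}

\subsection{Identification of the Kernel and Image}

\begin{prop}\label{kernel}
For $g\in\bC(X)$, the function $\rho_g$ is zero if and only if $g\in\Img\bD'$.
\end{prop}

\begin{proof}
The second formula of (\ref{quad}) gives $\rho_{\bD'(t,x)}=0$. Conversely, let $g=(w,p,a)$ have $\rho_g=0$. Then $\bD g=0$ by (\ref{simplex}), and $a=dx$ for some $x$ by Lemma~\ref{leading}(1). Hence $\rho_{(w,p,0)}=\rho_g=0$, and $p=dt$ for some $t$ by Lemma~\ref{leading}(2). Lemma~\ref{detect} now shows that $g=\bD'(t,x)$.
\end{proof}

\begin{prop}\label{image}
Every character $\chi$ of $\Om(X)$ is $\rho_g$ for some $g\in\Ker\bD$.
\end{prop}

\begin{proof}
Choose $a$ with $\chi\circ e_1=\half\langle a,-\rangle$. By Lemma~\ref{leading}(1), the character $\chi'=\chi-\rho_{(0,0,a)}$ vanishes on $F_1$. Choose $p$ with $\chi'\circ e_2=\half\langle p,-\rangle$. Then $[p]$ vanishes on $\Ker e_2$, so by (\ref{SH}) there is a $w$ with $dw+\half p^2=0$. By Lemma~\ref{leading}(2), $\chi'-\rho_{(w,p,0)}$ vanishes on $F_2$. By (\ref{layers}) it is integration of some $v\in Z^3(X;\RZ)$. Thus $\chi=\rho_{(w+v,p,a)}$.
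\end{proof}

\section{Proofs of the Theorems}

\subsection{The Group $G(X)$}

Let $E$ be $Z^2(X;\Z/2)\times Z^1(X;\Z/2)$ with the product $(p,a)(q,b)=(p+q+ab,\ a+b)$. Both $E$ and $\bC'(X)$ are compact groups, because the twisting terms $ab$ and $x\,dy$ are continuous and bilinear. Let $\mathcal F$ be the abelian group of $\RZ$-valued functions on isomorphism classes of marked manifolds over $X$. By Lemma~\ref{detect} and Proposition~\ref{additive}, the map
$$\Theta\colon\bC(X)\to E\times\mathcal F,\qquad g=(w,p,a)\mapsto\bigl((p,a),\rho_g\bigr),$$
is injective and preserves products. The algebraic assertions of Theorem~\ref{thm1} follow.

\begin{enumerate}
\item The product on $\bC(X)$ is associative, since that on $E\times\mathcal F$ is. The element $(0,0,0)$ is an identity. The equation $(w,p,a)(v,q,b)=(0,0,0)$ can be solved for $b$, then $q$, then $v$, continuously in $(w,p,a)$. So $\bC(X)$ is a compact group.
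\item $\bD$ is a homomorphism, by (\ref{simplex}) and Proposition~\ref{additive}.
\item We have $\Theta\bD'(t,x)=((dt,dx),0)$, and this is a homomorphism because $d(x\,dy)=dx\,dy$. Hence $\bD'$ is a homomorphism.
\item By Proposition~\ref{kernel}, $\Img\bD'$ is the kernel of the homomorphism $g\mapsto\rho_g$ to the abelian group $\mathcal F$. So it is normal and contains all commutators. It lies in $\Ker\bD$ by (\ref{simplex}).
\end{enumerate}

The maps $\bD$ and $\bD'$ are continuous by \S\ref{secCochains}, so $G(X)$ is a compact Hausdorff abelian group. It is functorial because all the formulas are natural. Homotopy invariance is proved next.

\subsection{The Isomorphism}

By Propositions~\ref{additive}, \ref{kernel} and~\ref{image}, the assignment $g\mapsto\rho_g$ induces a natural isomorphism of groups
$$G(X)\to\Hom(\Om(X),\RZ).$$
The corresponding pairing is continuous, since each $\rho_g(M,f)$ is continuous in $g$ and $\Om(X)$ is discrete. So the isomorphism is a continuous bijection of compact Hausdorff spaces, and hence a homeomorphism. By Pontrjagin duality the other adjoint of the pairing identifies $\Om(X)$ with the dual of $G(X)$. Homotopic maps agree on bordism, and therefore on $G$. This completes the proof of Theorem~\ref{thm1} and of the first part of Theorem~\ref{thm2}.

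\subsection{The Formula for the Pairing}

The choices in Theorem~\ref{thm2} can always be made. Since $H^3(M;\Z)$ is torsion free, $[f^*p]$ has an integral lift. It is therefore induced by a map to $S^2$, the $3$-skeleton of $\CP^\infty$. Take a simplicial approximation $\varphi$, and order the vertices of $M$ so that $\varphi$ is non-decreasing. Mark $M$ by the fundamental cycle of this ordered triangulation.

Cochains vanishing on degenerate simplices form a subring that computes cohomology. So there is such a cochain $w_0$ on $S^2$ with $dw_0+\half u^2=0$. The map $\varphi$ carries each $3$-simplex of $M$ to a degenerate simplex, so $\int_M\varphi^*w_0=0$. By Lemma~\ref{leading}(2), $\rho_{(w_0,u,0)}$ is the non-zero character of $\Om(S^2)$, and the suspension isomorphism $\Om(S^2)\cong\Omega_1^{spin}$ sends $[M,\varphi]$ to $[Spin(Z)]$. Hence
$$Q(\varphi^*u)=\rho_{(w_0,u,0)}(M,\varphi)=\half[Spin(Z)].$$
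Applying (\ref{quad}) to $\varphi^*u=f^*p+dt$ gives
$$Q(f^*p)=\half[Spin(Z)]+\half\int_M\bigl(f^*p\cup_1dt+t\,dt\bigr).$$
Substituting this in the definition of $\rho_g(M,f)$ yields (\ref{formula}), and Theorem~\ref{thm2} is proved.\qed

\end{document}
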